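# Stable second sound and supercurrent transport in a valley-polarized magnon condensate

Claude

*Autonomous unpublished manuscript*

**A condensate carries Bogoliubov sound only if it is stable. Density pulses that travel hundreds of micrometres through a room-temperature magnon condensate have been attributed to such sound, with stiffness supplied by repulsion between the two minima (valleys) of the magnon spectrum. That state, however, demixes with a growth time of about 14 ns, while a uniform single-valley condensate collapses. Here we show that a single-valley condensate in a channel across the bias field avoids both instabilities. For an envelope equation whose coefficients follow from the material parameters, we prove nonlinear stability below an explicit width and density. We obtain a positive Landau velocity, the sound velocity, and a universal logarithmic dispersion whose sign is opposite to Bogoliubov's. For a flat channel we also bound the deviation from linear sound at finite amplitude, including magnon decay, valley domains and uncondensed magnons.**

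A Bose–Einstein condensate (BEC) of magnons forms in parametrically pumped films of yttrium iron garnet (YIG) [1], and supercurrents have been reported in it [2]. Bozhko *et al.* [3] observed density pulses moving up to 600 μm perpendicular to the bias field. They described them as second sound, with velocity $c_s=\sqrt{2D_x\Omega_{\rm NL}}$, using a one-component Gross–Pitaevskii equation with repulsive interaction. The nonlinear frequency shift $\Omega_{\rm NL}$ was inferred from the measured velocity.

The difficulty with this description is the stability of the background. Magnons in different valleys repel, but magnons in the same valley attract [4–7]. Energy therefore favours a single valley, which then collapses. Sonin [6] obtained a Landau criterion by assuming a fixed distribution between the valleys, and Li *et al.* [9] argued that intervalley relaxation is slow. Size effects have also been invoked [4].

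Borisenko *et al.* [8] identified a real repulsion, the demagnetizing field of a non-uniform condensate. Their model is local, has a fitted coupling and describes motion along the bias field. The demagnetizing field vanishes for density modulations perpendicular to it, which is the direction of transport in Ref. [3].

We build on the mechanism of Ref. [8]. In a channel, every density perturbation must also vary along the field. We quantify the resulting repulsion at all wavelengths and derive the transport from it. Stabilization by confinement and logarithmic phonon dispersion have precedents in dipolar atomic gases [10,11]. To our knowledge, stability against all in-plane perturbations of both valleys has not previously been established for this magnon BEC.

## Model

The film occupies $|z|<d/2$ and is magnetized along $y$ by a field $H$. Let $\omega_M=4\pi\gamma M_s$ and $\mu=1+4\pi M_s/H$. Define the exchange length $l$ by the exchange frequency $\omega_Ml^2q^2$. A thick film has the small parameter $\varepsilon=\sqrt2\,\pi l/d$.

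Let $C_\pm(x,y,t)$ be the envelopes of the two valleys, and put $n_\pm=|C_\pm|^2$. They are normalized so that $n=n_++n_-$ is the thickness-averaged relative reduction of the magnetization. To leading order in $\varepsilon$ and $n$, the Landau–Lifshitz and magnetostatic equations give (see Methods)

$$
i\partial_tC_\pm=\Big[-D_x\partial_x^2+\hat h+\mathcal Wn+Gn_\mp-\tfrac i2\Gamma\Big]C_\pm ,\tag{1}
$$

where $\hat h=-D_y\partial_y^2+V(y)$, $\mathcal W=\mathcal U+T$, $G=S-T$, and

$$
D_x=\frac{\omega_M\varepsilon d^2}{2\pi^2},\quad D_y=4\omega_Ml^2,\quad S=\tfrac32\omega_M,\quad T=-\varepsilon S .\tag{2}
$$

The decay rate $\Gamma$ is phenomenological. The intravalley and intervalley amplitudes $T$ and $S$ agree with Ref. [6].

The demagnetizing operator $\mathcal U$ multiplies the density harmonic $e^{i(kx+py)}$ by a function $U(k,p)$. With $K^2=k^2+p^2$, this function obeys

$$
\frac{\omega_Md\,p^2}{2K+d(p^2+\mu k^2)}\le U(k,p)\le\min\Big\{\frac{\omega_Md\,p^2}{2K},\frac{Sp^2}{K^2}\Big\}.\tag{3}
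$$

We confine the magnons to a channel $|y|\le w/2$ in an extended film. The envelopes obey Dirichlet or Robin conditions at the walls, and $V$ is any bounded potential. This idealizes a magnetic field well, such as that of Ref. [8], which does not scatter between valleys. The channel is infinite or periodic in $x$. We write $\mathcal U_k$ and $\mathcal W_k$ for the operators on its cross-section at fixed $k$.

For numerical examples we take $d=5.6$ μm and $H=1690$ Oe from Ref. [3], with $4\pi M_s=1750$ G and $l=17.3$ nm. Then $\varepsilon=0.0137$ and $D_x=6.7$ cm² s⁻¹, compared with 7.4 cm² s⁻¹ in Ref. [3].

The derivation of Eq. (1) is a formal asymptotic expansion. The four results below are proved for Eq. (1) in Methods.

## Second sound and stability of a confined magnon BEC

Let $\Gamma=0$ until stated otherwise. For an $x$-independent density $n_0=\varphi(y)^2$, with $\varphi>0$ inside the channel, define

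$$
N=\int n_0\,dy,\qquad \bar n=N^{-1}\int n_0^2\,dy .
$$

We begin with the state assumed in Ref. [3].

**Result 1.** *In any channel, a stationary state $C_+=C_-\propto\varphi$ has a perturbation whose amplitude grows at a rate of at least $G\bar n/2$.*

This is the familiar demixing instability of a binary condensate [13]. It conserves both valley populations and leaves the total density unchanged at first order. Neither slow intervalley relaxation nor the demagnetizing field can remove it.

If the value $\Omega_{\rm NL}=2\pi\times11.3$ MHz of Ref. [3] equals the two-valley shift $(S+T)\bar n/2$, the growth time is at most 14 ns. A pulse covers less than 5 μm in that time.

Now consider the valley-polarized state

$$
C_+=\varphi e^{-i\omega_ct},\qquad C_-=0,\qquad \mathcal L\varphi\equiv(\hat h+\mathcal W_0n_0-\omega_c)\varphi=0 .\tag{4}
$$

It exists for every $N$, as a minimizer of the transverse energy. For an arbitrary field, let $\mathcal E$ be the Hamiltonian minus $\omega_c\int n$, measured from its value in this state. Let $j=2D_x\sum_\pm{\rm Im}\,(C_\pm^*\partial_xC_\pm)$ be the current. Define

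$$
r=\frac{3\varepsilon}{2d}(1.4w+3.1d),\qquad
n_*=\frac{7d^3\,(1+\sqrt{1-r})^2}{\pi^2\varepsilon\,w^2(w+8\mu d)} .\tag{5}
$$

Results 2–4 assume that $r<1$ and that $n_0\le n_1$ for some constant $n_1<n_*$.

**Result 2.** *With the constant $\kappa>0$ given in Eq. (14), every two-valley field with $n\le n_1$ satisfies*

$$
\mathcal E\ge\int\Big[\frac\kappa2(n-n_0)^2+\frac{j^2}{4D_xn}+Gn_+n_-\Big]dx\,dy .\tag{6}
$$

*Among these fields, at fixed magnon number, state (4) is the unique energy minimum up to its phase and the choice of valley. It is also nonlinearly stable without a ceiling on the perturbed density: if $\mathcal E$ and $\|\sqrt n-\varphi\|_{H^1}$ are initially small, then*

$$
\|\sqrt n-\varphi\|_{H^1}^2+\int n_+n_-\le{\rm const}\cdot\mathcal E
$$

*at all times.*

Here the squared $H^1$ norm is the integral of the squares of a function and its gradient.

For our film, $r<1$ holds for $w\le180$ μm. This width is sharp to within a factor of three. A profile $n_0\propto\cos^2(\pi y/w)$ is unstable at every density once $w>1.21d/\varepsilon\approx490$ μm. Some density restriction is also necessary, since the same profile is unstable for $\bar n>8d^2/(9\varepsilon w^2)$.

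**Result 3.** *All excitation frequencies of state (4) are real, and the Landau velocity $\inf\Omega/|k|$, taken over all branches, is positive. Exactly one branch is gapless. For $k\to0$ it obeys*

$$
\Omega(k)=c_s|k|\Big[1-\frac{\omega_Md}{8\pi W}\,k^2\ln\frac1{|k|w}+O(k^2)\Big],\tag{7}
$$

$$
c_s^2=2D_x\Omega_{\rm NL},\qquad \Omega_{\rm NL}=WN,\qquad W=\frac{d\omega_c}{dN}>0 .
$$

The relation between $c_s$ and the compressibility is standard [14]. Here the positivity of $W$ is derived, although the local interaction $T$ is attractive. The coefficient of the logarithm depends on the channel only through $W$.

We next include decay and finite amplitude. In a flat channel with negligible transverse kinetic energy, Eq. (4) becomes

$$
n_0=N\sigma,\qquad \mathcal W_0\sigma=W,\qquad \int\sigma\,dy=1 .\tag{8}
$$

This has a unique solution, which is strictly positive. We keep it exact at finite $D_y$ by choosing $V=D_y(\sqrt\sigma)''/\sqrt\sigma$ and the Robin conditions satisfied by $\sqrt\sigma$. Below, "flat channel" means this choice. Its condensate decays without changing shape, $N(t)=N(0)e^{-\Gamma t}$, and

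$$
\frac{(1-r)\,d}{1.4w+3.1d}\le\frac{Ww}{\omega_M}\le\frac{4d}{\pi w}-\frac{16\varepsilon}{\pi^2}.\tag{9}
$$

Describe a pulse by its decay-compensated line density $\nu(x,t)=e^{\Gamma t}\int(n-n_0)\,dy$. Let $\nu^0$ have the same initial value and time derivative, and solve

$$
\partial_t^2\nu^0=c_s(t)^2\,\partial_x^2\nu^0-D_x^2\,\partial_x^4\nu^0,\qquad c_s(t)=c_s(0)e^{-\Gamma t/2}.\tag{10}
$$

Write $\|\cdot\|_{k_0}$ for the $L^2$ norm of the components with $|k|\le k_0$.

**Result 4.** *In an infinite flat channel, take any $\Gamma\ge0$ and any solution of Eq. (1) with finite $\mathcal E(0)$ and with $n\le n_1$ up to time $t$. Then*

$$
\|\nu-\nu^0\|_{k_0}\le\frac{2D_xk_0t}{c_s(t)}
\left[\Lambda\,\mathcal E_t\sqrt{\frac{k_0}{\pi}}+\eta\sqrt{\frac{2N(0)\bar n(0)\,\mathcal E_t}{\kappa}}\right].\tag{11}
$$

*Here, with $\theta=n_1/n_*$,*

$$
\mathcal E_t=\mathcal E(0)e^{\Gamma t\theta/(1-\theta)},\qquad
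\Lambda=1+\frac1{1-\theta}+\frac{2|T|}{\kappa},\qquad
\eta=\|\mathcal U_0-\mathcal U_{k_0}\| .
$$

*For $k_0w\ll1$, $\eta=O\big(\omega_Mdw\,k_0^2\ln(1/k_0w)\big)$.*

Valley domain walls, vortices and uncondensed magnons of the lowest thickness mode enter Eq. (11) only through their energy. In particular, the valleys may be equally populated, as they are after parallel pumping. The field $(C_+,C_-)=\varphi\,(\cos\vartheta(x),\sin\vartheta(x))$ has

$$
\mathcal E=N\int\big[D_x\vartheta'^2+G\bar n\sin^2\vartheta\cos^2\vartheta\big]dx ,
$$

so a wall between opposite domains can be made with the finite energy $N\sqrt{D_xG\bar n}$.

Consider a pulse of relative amplitude $\alpha$ and length $\Delta\gg w$, and suppose that all other excitations together carry no more energy than the pulse. Then $\mathcal E\sim WN^2\alpha^2\Delta$. For $\Gamma t\lesssim1$ and $k_0\sim1/\Delta$, Eq. (11) bounds the relative error by a quantity of order

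$$
\frac{c_st}{\Delta}\Big[\alpha+\frac{w^2}{\Delta^2}\ln\frac\Delta w\Big].
$$

A long, weak pulse therefore travels many times its own length at the velocity $c_s(t)$, even through valley domain walls.

## Discussion

Ref. [3] applied linear theory to an assumed repulsive condensate. Results 2–4 identify a stable condensate for the actual signs of the magnon interactions, determine its stiffness, and control the propagation of finite pulses while it decays. Table 1 evaluates the conditions for the same film.

| $w$ (μm) | $r$ | $n_*$ | Bounds on $Ww/\omega_M$ |
|---|---|---|---|
| 20 | 0.17 | 0.75 | 0.10–0.33 |
| 50 | 0.32 | 0.086 | 0.044–0.12 |
| 100 | 0.58 | 0.013 | 0.015–0.049 |

**Table 1.** Equations (5) and (9) for a 5.6-μm YIG film. For $w\le20$ μm, the ceiling $n_*$ exceeds every density for which Eq. (1) is meaningful.

Three consequences can be tested.

(i) The leading dispersion lowers the velocity as $k$ grows, whereas a contact interaction raises it. Ref. [3] reports initial velocities of 394, 361 and 325 m s⁻¹ at $k=357$, 436 and 714 rad cm⁻¹. The sign agrees with Eq. (7). The comparison is only qualitative, because $kw>1$ there and the heating power was varied at the same time.

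(ii) For $w=50$ μm, a shift of $2\pi\times11.3$ MHz requires a mean density $N/w$ between 0.019 and 0.053, or $(1.4\text{–}4)\times10^{20}$ cm⁻³. This is below $n_*$, but well above the $8\times10^{18}$ cm⁻³ estimated under continuous pumping in Ref. [8]. Ref. [3] gives no absolute density.

(iii) Long linear pulses cover the distance $2c_s(0)(1-e^{-\Gamma t/2})/\Gamma$. The finite limit is an acoustic horizon, known for condensates with decreasing interaction [17]. Reaching 600 μm from an initial velocity of 325 m s⁻¹ requires a net lifetime above 0.9 μs.

We do not claim a quantitative account of the experiment. Its pumped strip had no walls, and its pulses were too short for Eq. (11) to be restrictive. We have also not shown how a freshly pumped gas relaxes into wide valley domains. Our results apply directly to a field-defined channel, where they give explicit conditions for stable supercurrents and sound.

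## METHODS

**Envelope equation.** Put $h=H/4\pi M_s$, taken to be of order one. In units of $4\pi M_s^2$, the energy of the unit magnetization $\mathbf m$ is

$$
E=\int_{\rm film}\Big[h(1-m_y)+\frac{l^2}2|\nabla\mathbf m|^2\Big]+\frac12\int|\nabla\psi|^2,\qquad\nabla^2\psi=\nabla\cdot\mathbf m .
$$

Set $m_y=1-|b|^2$ and $m_z+im_x=b\sqrt{2-|b|^2}$. With a suitable orientation of $x$, the Landau–Lifshitz equation is $i\partial_tb=\omega_M\,\delta E/\delta b^*$. We average over the carrier oscillations.

For one valley take $b=Be^{iqy}$ with $qd\gg1$. At leading order $B$ vanishes at the film surfaces [6,12]. With $s=B\sqrt{2-|B|^2}$, the magnetic charge is ${\rm Re}[(\partial_z-i\partial_x)s\,e^{iqy}]$, so

$$
E=\int\Big[h|B|^2+\tfrac12s^*\Big(l^2q^2-\frac{\partial_x^2+\partial_z^2}{2q^2}\Big)s\Big].
$$

The lowest mode is $B=\sqrt2\,C\cos(\pi z/d)$. Its frequency is $\omega_M[h+l^2q^2+(\pi^2/d^2+k^2)/2q^2]$. The minimum lies at $2l^2q^2=\varepsilon$, and expansion about it gives $D_x$ and $D_y$. Expanding $s$ gives the quartic energy $-\varepsilon|B|^4/2$. The thickness average of $4\cos^4(\pi z/d)$ is $3/2$, so $T=-3\varepsilon\omega_M/2$.

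Forced harmonics $b_0+b_2e^{2iqy}$ could contribute at the same order. With $Z=(\partial_z-i\partial_x)B/(\sqrt2q)$, they change the dipolar energy density to $|Z-i(Bb_0^*+B^*b_2)|^2$. Their detunings are $h$ and $h-2h=-h$. The second-order energies are therefore $\mp|ZB|^2/h$, and they cancel.

For real $B$, the static response $b_0=iZ^*B/h$ has $(m_x,m_z)\propto(\partial_z,-\partial_x)B^2$ and carries no magnetic charge. A phase gradient of $B$ adds terms of relative order at most $\sqrt n$ compared with the retained kinetic and demagnetizing energies.

With both valleys present, $m_y$ contains $-B_+B_-^*e^{2iqy}+{\rm c.c.}$ Its magnetostatic energy is $|B_+B_-|^2$, which gives $S=3\omega_M/2$.

The slow part of $m_y$ is $-d\,f(z)\,n$, where $f=(2/d)\cos^2(\pi z/d)$ inside the film and $f=0$ outside. Its field tilts the magnetization by $\mathbf m_\perp=-\nabla_\perp\psi/h$. The transverse permeability $\mu(z)$ is thus $\mu$ in the film and 1 outside. It follows that

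$$
U=\omega_Md\,p^2F,\qquad F=\int f\Phi\,dz,\qquad
\big[-\partial_z\mu(z)\partial_z+\mu(z)k^2+p^2\big]\Phi=f .\tag{12}
$$

Where the valleys overlap, the restriction to one thickness mode is quantitatively accurate only for $n\ll\varepsilon$.

**Repulsion in a channel.** The quantity $F$ is the maximum over $\Phi$ of

$$
\int\big[2f\Phi-\mu(z)\Phi'^2-(\mu(z)k^2+p^2)\Phi^2\big]dz .
$$

A trial function that is constant in the film and decays as $e^{-K|z|}$ outside gives the lower bound in Eq. (3). Replacing $\mu$ by 1 increases $F$. The Green function is then $e^{-K|z|}/2K$, whose operator norm is $K^{-2}$. Since $\int f=1$ and $\int f^2=3/(2d)$, both upper bounds follow.

We now show that every $u(y)$ supported in the channel satisfies

$$
\langle u,\mathcal U_ku\rangle\ge\frac{\omega_Md\,\|u\|^2}{a_0+a_2k^2},\qquad
a_0=1.4w+3.1d,\qquad a_2=\frac{w^2(w+8\mu d)}{63}.\tag{13}
$$

Insert $2K\le8/w+wK^2/8$ into Eq. (3). This gives $U\ge\omega_Md\,p^2/(Pp^2+Q)$, where

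$$
P=d+w/8,\qquad Q=8/w+(w/8+\mu d)k^2 .
$$

With $\lambda^2=Q/P$, the multiplier $p^2/(Pp^2+Q)$ equals $P^{-1}[1-\lambda^2/(p^2+\lambda^2)]$. The subtracted term is convolution with $\lambda e^{-\lambda|y|}/2$.

On the channel, this positive kernel has the eigenfunction $\cos p_1y$, where $p_1\tan(p_1w/2)=\lambda$ and $0<p_1<\pi/w$. The eigenfunction is positive, so its eigenvalue $\lambda^2/(p_1^2+\lambda^2)$ is the largest. Hence $\mathcal U_k\ge\omega_Md/(P+Q/p_1^2)$.

Finally, $p_1w=\pi-2\arctan(p_1/\lambda)\ge\pi-2p_1/\lambda$. Therefore

$$
P+\frac Q{p_1^2}\le P+\frac{(w\sqrt Q+2\sqrt P)^2}{\pi^2}
\le\Big(1+\frac{20}{\pi^2}\Big)P+\frac{5w^2Q}{4\pi^2}\le a_0+a_2k^2 ,
$$

which proves Eq. (13).

Define

$$
\kappa=\min_k\Big[\frac{D_xk^2}{2n_1}+\frac{\omega_Md}{a_0+a_2k^2}+T\Big].\tag{14}
$$

Put $X=a_2k^2/a_0$ and $\tau=1-\sqrt{1-r}$. Equation (5) is equivalent to $|T|=r\omega_Md/a_0$ and $D_x/(2n_*)=\omega_Md\,a_2\tau^2/a_0^2$. At $n_1=n_*$ the bracket in Eq. (14) is

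$$
\frac{\omega_Md}{a_0}\Big[\tau^2(1+X)+\frac1{1+X}-\tau^2-r\Big]\ge\frac{\omega_Md}{a_0}(2\tau-\tau^2-r)=0 .\tag{15}
$$

For $n_1<n_*$ the bracket is positive at every $k$, including zero, and diverges at infinity. Thus $\kappa>0$.

**Demixing (Result 1).** Let $\mathcal L_s$ be the transverse mean-field operator of the symmetric state, with its frequency subtracted. It annihilates the positive function $\varphi$, so $\mathcal L_s\ge0$. Substitute $C_\pm\propto\varphi\pm(u+iv)\cos kx$ with real $u,v$. The total density does not change at first order, and

$$
\dot u=\mathcal Av,\qquad\dot v=-\mathcal Bu ,\tag{16}
$$

with $\mathcal A=\mathcal L_s+D_xk^2$ and $\mathcal B=\mathcal A-Gn_0$.

For any system (16) with $\mathcal A>0$, the lowest squared frequency is the minimum of $\langle u,\mathcal Bu\rangle/\langle u,\mathcal A^{-1}u\rangle$. The trial function $u=\varphi$ gives $\Omega^2\le D_xk^2(D_xk^2-G\bar n)$. At $D_xk^2=G\bar n/2$ this equals $-(G\bar n/2)^2$. On a ring, the result applies when this wavenumber is allowed.

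**Nonlinear stability (Result 2).** The Hamiltonian of Eq. (1) is

$$
\int\Big[\sum_\pm\big(D_x|\partial_xC_\pm|^2+C_\pm^*\hat hC_\pm\big)+\tfrac12n\mathcal Wn+Gn_+n_-\Big].
$$

With $\delta n=n-n_0$, Eq. (4) gives the exact decomposition $\mathcal E=\mathcal K+\mathcal I$, where

$$
\mathcal K=\sum_\pm\int\big[D_x|\partial_xC_\pm|^2+C_\pm^*\mathcal LC_\pm\big],\qquad
\mathcal I=\tfrac12\langle\delta n,\mathcal W\delta n\rangle+G\int n_+n_- .
$$

Again $\mathcal L\ge0$, and its kernel is spanned by $\varphi$. The Cauchy–Schwarz inequality gives

$$
D_x\sum_\pm|\partial_xC_\pm|^2\ge\frac{D_x(\partial_xn)^2}{4n}+\frac{j^2}{4D_xn}.
$$

Use $n\le n_1$ in the first term, Fourier transform in $x$, and apply Eqs. (13) and (14). This proves Eq. (6).

If $\mathcal E=0$, then $\delta n=n_+n_-=0$, and hence $\mathcal K=0$. Each $C_\pm$ is then a constant multiple of $\varphi$, and one of them vanishes. This proves uniqueness.

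The same estimate with Eq. (15) gives, for $\theta=n_1/n_*$,

$$
\mathcal I\ge-\theta\mathcal K,\qquad \mathcal K\le\mathcal E/(1-\theta).\tag{17}
$$

Next define $\mathcal A_k=\mathcal L+D_xk^2$ and $\mathcal B_k=\mathcal A_k+2\varphi\mathcal W_k\varphi$. Equations (13) and (14), with $n_0\le n_1$, imply

$$
\mathcal B_k\ge\mathcal L+2\kappa n_0\ge\beta>0 .\tag{18}
$$

The last step holds because $\mathcal L+2\kappa n_0$ has discrete spectrum and no zero mode. We also have $\mathcal B_k\ge\mathcal A_k-2|T|n_1$. A convex combination of these two bounds shows that $\mathcal B$ controls the $H^1$ norm.

Put $\zeta=\sqrt n-\varphi$, so that $\delta n=2\varphi\zeta+\zeta^2$. Use $|\nabla\sqrt n|^2\le\sum_\pm|\nabla C_\pm|^2$, the boundedness of $\mathcal W$, and the Sobolev embedding $H^1\subset L^4$. For $\|\zeta\|_{H^1}\le1$ they give

$$
\mathcal E-G\int n_+n_-\ge\langle\zeta,\mathcal B\zeta\rangle+2\langle\varphi\zeta,\mathcal W\zeta^2\rangle+\tfrac12\langle\zeta^2,\mathcal W\zeta^2\rangle
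\ge c_1\|\zeta\|_{H^1}^2-c_2\|\zeta\|_{H^1}^3 ,
$$

with $c_1>0$. Since $\mathcal E$ is conserved and $\zeta$ is continuous in time, a solution with small initial $\zeta$ and $\mathcal E$ cannot cross this barrier. This proves nonlinear stability.

For the instability statements following Result 2, let $\bar p^2=\int n_0'^2/\int n_0^2$. Equation (3) gives

$$
\frac{\langle\varphi,\mathcal B_k\varphi\rangle}N\le D_xk^2+2\bar n\Big[\min\Big\{\frac{\omega_Md\,\bar p}2,\frac{S\bar p^2}{k^2}\Big\}+T\Big].
$$

In an infinite channel this is negative for some $k\ne0$ if $\bar p<3\varepsilon/d$ or $\bar n>2D_xS\bar p^2/T^2$. Then $\Omega^2<0$. The $\cos^2$ profile has $\bar p^2=4\pi^2/(3w^2)$, which gives the stated thresholds.

**Excitation spectrum (Result 3).** Perturbations of the occupied valley obey Eq. (16) with $\mathcal A_k$ and $\mathcal B_k$. The values of $\Omega^{-2}$ are the eigenvalues of $\mathcal B_k^{-1/2}\mathcal A_k^{-1}\mathcal B_k^{-1/2}$. Hence $\Omega^2\ge\beta D_xk^2$.

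The frequencies of the empty valley are the eigenvalues of $\mathcal A_k+Gn_0$. They are at least $D_xk^2+\beta'$ for some $\beta'>0$, by the argument used for Eq. (18). Together these bounds give a positive Landau velocity.

Because $\mathcal L$ has a gap above its simple zero eigenvalue,

$$
\mathcal A_k^{-1}=\frac{|\varphi\rangle\langle\varphi|}{ND_xk^2}+O(1).
$$

The singular part has rank one. Exactly one branch is therefore gapless, and it satisfies

$$
\Omega^{-2}=\frac1{2D_xNW_kk^2}+O(1),\qquad W_k=\frac1{2\langle\varphi,\mathcal B_k^{-1}\varphi\rangle}.
$$

Since $\mathcal B_0>0$, state (4) lies on a smooth branch parametrized by $N$. Differentiating gives $\mathcal B_0\partial_N\varphi=(d\omega_c/dN)\varphi$. As $\langle\varphi,\partial_N\varphi\rangle=1/2$, we obtain $W_0=d\omega_c/dN>0$.

It remains to expand $W_k$. The variational formula for $F$ gives

$$
-\frac{\partial F}{\partial(k^2)}=\int\mu(z)\Phi^2dz\le\frac{\mu F}{K^2}\le\frac\mu{2K^3}.
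$$

Integration in $k^2$ yields

$$
0\le U(0,p)-U(k,p)\le\mu\omega_Md\,\min\{|p|,\ k^2/(2|p|)\}.\tag{19}
$$

Use $|\hat u(p)|^2\le w\|u\|^2$ for $|p|<1/w$, and Parseval's identity for the remaining $p$. This gives $\|\mathcal U_0-\mathcal U_k\|=O\big(\omega_Mdw\,k^2\ln(1/|k|w)\big)$.

The solution of Eq. (12) is even and positive, and integrating that equation gives $|\Phi'|\le1/2$. Inside the film, therefore, $\Phi=F+O(d)=[1+O(Kd)]/(2K)$. Its exponential tails give $\int\mu(z)\Phi^2dz=[1+O(Kd)]/(4K^3)$. For $|k|<|p|<1/w$ it follows that

$$
U(0,p)-U(k,p)=\frac{\omega_Md\,k^2}{4|p|}\Big[1+O(k^2/p^2)+O(|p|d)\Big].
$$

Put $\chi=\partial_Nn_0$. Expanding $\mathcal B_k^{-1}$ to first order gives

$$
W_k=W_0-\langle\chi,(\mathcal U_0-\mathcal U_k)\chi\rangle+O(k^2).
$$

Since $\int\chi=1$, we have $|\hat\chi(p)|^2=1+O(p^2w^2)$. The range $|k|<|p|<1/w$ contributes $(\omega_Md\,k^2/4\pi)\ln(1/|k|w)+O(k^2)$ to the scalar product. By Eq. (19), the other ranges contribute $O(k^2)$. This proves Eq. (7).

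**Flat channel.** Apply the spectral theorem to $-\partial_z\mu(z)\partial_z$ in Eq. (12). It gives

$$
U(0,p)=\int\frac{p^2}{p^2+\lambda^2}\,dm(\lambda),
$$

where $m$ is a positive measure of mass $S$. Its second moment is finite because $\int f'^2<\infty$. Thus $\mathcal U_0=S-\mathcal J$, where $\mathcal J$ has the bounded positive kernel $\int(\lambda/2)e^{-\lambda|y|}dm$.

By Eq. (13) and $r<1$, we have $\|\mathcal J\|<S+T$ on the channel. The Neumann series for $(S+T-\mathcal J)^{-1}1$ therefore converges, and it is bounded below by $1/(S+T)$. The finite second moment makes its second derivative bounded. Normalizing it gives $\sigma$.

By Eq. (8), $W$ is the minimum of $\langle u,\mathcal W_0u\rangle$ subject to $\int u=1$. Equation (13) and $\|u\|^2\ge1/w$ give the lower bound in Eq. (9). For the upper bound, use $U(0,p)\le\omega_Md|p|/2$ and the trial function $u\propto\sqrt{w^2/4-y^2}$. This function has $\langle u,|p|u\rangle=8/(\pi w^2)$ and $\|u\|^2=32/(3\pi^2w)$.

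**Finite pulses with decay (Result 4).** We write the conservation laws as a wave equation with a source. This is Lighthill's method [15]; a related estimate for the local Gross–Pitaevskii equation is in Ref. [16].

In the flat channel $\mathcal L=\hat h$, and $\mathcal W_0n_0$ is spatially constant. The Hamiltonian part of Eq. (1) conserves $\mathcal E$. The decay rescales both $n$ and $n_0$, so

$$
\dot{\mathcal E}=-\Gamma(\mathcal K+2\mathcal I)\le-\Gamma\mathcal E+\frac{\Gamma\theta}{1-\theta}\,\mathcal E
$$

by Eq. (17). Thus $e^{\Gamma t'}\mathcal E(t')\le\mathcal E_t$ for $t'\le t$.

Let $\delta N=\int\delta n\,dy$ and $J=\int j\,dy$. Equation (1) gives exactly

$$
(\partial_t+\Gamma)\,\delta N=-\partial_xJ,
$$

$$
(\partial_t+\Gamma)J=D_x^2\partial_x^3\delta N-2D_x\partial_x\Pi-2D_x\int n\,\partial_x\mathcal W\delta n\,dy ,
$$

where $\Pi=\int[2D_x\sum_\pm|\partial_xC_\pm|^2+Gn_+n_-]\,dy$. The transverse operator drops out because it is self-adjoint.

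Insert $n=n_0+\delta n$, use Eq. (8), and Fourier transform in $x$:

$$
\ddot\nu_k+\omega_k^2\nu_k=2D_xk^2e^{\Gamma t}(R_k+R_k'),\qquad \omega_k^2=c_s(t)^2k^2+D_x^2k^4 .\tag{20}
$$

The sources are

$$
R_k=-\Pi_k+\frac{iY_k}{k},\qquad R_k'=\langle(\mathcal U_0-\mathcal U_k)n_0,\delta n_k\rangle,\qquad Y=\int\delta n\,\partial_x\mathcal W\delta n\,dy .
$$

To bound $Y_k$, let $\Phi_a$ solve Eq. (12) at $k=a$, and put $\mathcal D=-\partial_z\mu(z)\partial_z+p^2$. Then

$$
aF(a,p)-bF(b,p)=(a-b)\,\langle\Phi_b,[\mathcal D-ab\,\mu(z)]\Phi_a\rangle .
$$

By the Cauchy–Schwarz inequality, the modulus of this expression is at most $|a-b|\sqrt{F(a,p)F(b,p)}$.

Symmetrize the convolution that defines $Y_k$. Its kernel becomes $\frac i2[aU(a,p)-bU(b,p)+kT]$, with $a-b=k$. A second use of Cauchy–Schwarz gives

$$
|Y_k|\le\tfrac12|k|\,\langle\delta n,(\mathcal U+|T|)\delta n\rangle .
$$

We also have $|\Pi_k|\le2\mathcal K+G\int n_+n_-$. With Eqs. (6) and (17),

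$$
|R_k|\le\mathcal E+\mathcal K+|T|\,\|\delta n\|^2\le\Lambda\mathcal E .
$$

Since $U$ decreases with $|k|$, Eq. (6) gives

$$
e^{\Gamma t'}\|R'\|_{k_0}\le\eta\sqrt{N(0)\bar n(0)}\,\|\delta n\|\le\eta\sqrt{2N(0)\bar n(0)\mathcal E_t/\kappa}.
$$

The error $e_k=\nu_k-\nu_k^0$ obeys Eq. (20) with zero initial data. Because $\omega_k$ does not increase, $(|\dot e_k|^2+\omega_k^2|e_k|^2)^{1/2}$ grows no faster than the modulus of the source. Hence

$$
|e_k(t)|\le\frac{2D_x|k|}{c_s(t)}\int_0^te^{\Gamma t'}|R_k+R_k'|\,dt' .
$$

Taking the norm over $|k|\le k_0$, with measure $dk/2\pi$, proves Eq. (11).
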